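\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Two barriers for non-local operators with vanishing horizon]{Boundary regularity for non-local operators with vanishing horizon: a proof by two barriers}
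\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal operator, boundary regularity, vanishing horizon, barrier, maximum principle}

\begin{abstract}
We give a short proof of Svinger's two boundary regularity theorems for a symmetric non-local operator whose horizon is proportional to the distance to the boundary. Each theorem follows from one explicit barrier, one application of the maximum principle, and the interior gradient estimate for the fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

The $H^s$ energy of a bounded Lipschitz domain $\Omega\subset\R^d$ is determined, up to constants, by interactions of short range. By a theorem of Dyda \cite{Dyd06}, it suffices to keep the pairs with $|x-y|<\sigma d_\Omega(x)$, where $\sigma\in(0,1]$ and $d_\Omega=\dist(\cdot,\R^d\setminus\Omega)$. What remains is the form
\[
\cE(u,v)=\frac12\int_\Omega\int_\Omega (u(x)-u(y))(v(x)-v(y))\,\cK(x,y)\dd y\dd x
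\]
with the symmetric kernel
\[
\cK(x,y)=\frac{\ind_{\{|x-y|<\sigma d_\Omega(x)\}}+\ind_{\{|x-y|<\sigma d_\Omega(y)\}}}{2\,|x-y|^{d+2s}} .
\]
Its operator is $\cL u(x)=\pv\int_\Omega(u(x)-u(y))\,\cK(x,y)\dd y$. For $s>1/2$, Svinger \cite{Svi25} determined the boundary behavior of solutions to
\begin{equation}\label{eq:Dirichlet}
\cL u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
This note gives a simpler proof of both main theorems of that paper, with the same hypotheses and the same dependence of the constants.

\subsection{Main Results}
Throughout, $\Omega\subset\R^d$ is a bounded $C^{1,1}$ domain, $d\ge1$, $s\in(1/2,1)$ and $\sigma\in(0,1]$.

\begin{Theorem}[{\cite[Theorem 1.1]{Svi25}}]\label{Thm:1}
There is a constant $C=C(\Omega,d,s,\sigma)$ such that every weak solution $u\in H^s_0(\Omega)$ of \eqref{eq:Dirichlet} with $f\in L^\infty(\Omega)$ belongs to $C^{2s-1}(\overline\Omega)$ and satisfies
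\[
\|u\|_{C^{2s-1}(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)} .
\]
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.2]{Svi25}}]\label{Thm:2}
There are $\alpha=\alpha(d,s,\sigma)\in(0,1)$ and $C=C(\Omega,d,s,\sigma)$ such that, for $u$ and $f$ as above, $u/d_\Omega^{2s-1}$ extends to a function in $C^\alpha(\overline\Omega)$ and
\[
\big\|u/d_\Omega^{2s-1}\big\|_{C^{\alpha}(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)} .
\]
\end{Theorem}

\begin{Remark}
The only earlier proof that we know of is the one in \cite{Svi25}. The two compare as follows.
\begin{itemize}
\item There, Theorem \ref{Thm:2} is reached through an interior Harnack inequality, a boundary Harnack estimate for one-dimensional solutions, a Liouville theorem in the half-space, a Schauder estimate and a blow-up argument. We use none of these. They are replaced by a single comparison, carried out in $\Omega$ itself.
\item For Theorem \ref{Thm:1} we use a supersolution on all of $\Omega$. This removes the separate $L^\infty$ estimate, the localization of the solution and the use of Dyda's theorem.
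\item We do not distinguish between $\sigma<1$ and $\sigma=1$, and we do not analyze the ellipsoids and paraboloids that bound the support of the kernel.
\end{itemize}
As in \cite{Svi25}, the exponent $\alpha$ is small and we make no claim about its optimal value.
\end{Remark}

We quote two results: the $C^{1,1}$ regularity of the signed distance near $\partial\Omega$, and the interior estimate for $(-\Delta)^s$. Both are stated in Section \ref{sec:prelim}. No statement of \cite{Svi25} is assumed.

\subsection{Related literature}
The exponent $2s-1$ is familiar from the regional fractional Laplacian; see \cite{BBC03,CK02} for the associated process and \cite{Che18,Fal22} for boundary regularity. Chan \cite{Cha23} treats a non-symmetric operator with horizon $d_\Omega(x)$, whose solutions vanish linearly. Cho, Kim, Song and Vondra\v cek \cite{CKSV24,CKSV26} prove boundary Harnack principles for positive kernels that decay or blow up at the boundary.

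Several of our ingredients are borrowed. From \cite{Svi25}, which follows \cite{FR24} in its barrier construction, we take the pair of powers $d_\Omega^{2s-1}$, $d_\Omega^{2s-1+\epsilon}$ and their comparison with the half-space. The reduction of interior regularity to $(-\Delta)^s$ also comes from \cite{Svi25}. The half-space computation by inversion goes back to \cite{BBC03}, and the involution that we use for it appears in \cite{CKSV26}.

Estimating the oscillation of the quotient by barriers is Krylov's method \cite{Kry83}. Ros-Oton and Serra \cite{RS14} adapted it to $(-\Delta)^s$ in $C^{1,1}$ domains, using the Harnack inequality. From Silvestre \cite{Sil06} we take the idea of replacing that inequality by jumps into a set of half measure, with a small exponent to control distant values. The cross term kept in Lemma \ref{Lem:max} is known from the non-local De Giorgi method \cite{CCV11,Coz17}. Exponential barriers are due to Hopf, and exponentials of functions whose critical points lie in a small ball serve as Carleman weights in \cite{FI96}. Our contribution is the construction of the two barriers, especially that of Lemma \ref{Lem:sub}, which lets Silvestre's argument work at the boundary although the horizon vanishes there.

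\subsection{Strategy of the proof}
Write $\beta=2s-1$ and $\delta=d_\Omega$. The exact shape of $\cK$ is used only to show that, near $\partial\Omega$, the power $\delta^\beta$ is almost harmonic and $\delta^{\beta+\epsilon}$ is a strict subsolution.

Both barriers then come from one principle: if $\phi$ is a strict subsolution near $\partial\Omega$, then for large $\lambda$ the function $e^{\lambda\phi}$ is a strict subsolution except near the local maxima of $\phi$.

For Theorem \ref{Thm:1} we take $\phi=c\,\delta^{\beta+\epsilon}-\delta^\beta$, which has no local maximum in $\Omega$. This gives $|u|\le C\delta^\beta$.

For Theorem \ref{Thm:2} we apply the principle to the operator that acts on $u/\delta^\beta$. At the point $0\in\partial\Omega$ and the scale $r$ we take
\[
\phi(x)=(\delta(x)/r)^\epsilon+3-(1+|x/r|^2)^{1/4}.
\]
In a half-space this function has exactly one critical point. The barrier therefore fails to be a subsolution only in a ball so small that any two of its points interact. After normalization, the quotient is at least $1/2$ on half of this ball, and jumps into that half compensate for the failure. Far from $0$ the barrier is very negative, so no truncation or tail estimate is needed in the comparison.

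\subsection{Outline}
Section \ref{sec:prelim} collects the maximum principle, the interior estimate and the half-space computation. Section \ref{sec:barriers} constructs the first barrier, and Section \ref{sec:holder} proves Theorem \ref{Thm:1}. The second barrier and the oscillation estimate are in Section \ref{sec:osc}, and Theorem \ref{Thm:2} follows in Section \ref{sec:higher}. Two routine lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We keep the notation $\beta=2s-1\in(0,1)$ and $\delta=d_\Omega$, and write $a_\pm=\max\{\pm a,0\}$ and $B_r=B_r(0)$. A constant is \emph{universal} if it depends only on $d,s,\sigma$. The letters $c,C$ denote positive universal constants, while $c_\Omega,C_\Omega$ may also depend on $\Omega$.

The kernel $\cK$ is symmetric, vanishes outside $\Omega\times\Omega$, and satisfies
\begin{equation}\label{eq:K}
0\le \cK(x,y)\le|x-y|^{-d-2s},\qquad \cK(x,y)=|x-y|^{-d-2s}\quad\text{if }|x-y|<\tfrac\sigma2\delta(x).
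\end{equation}
Indeed, in the last case $\delta(y)>\delta(x)/2$, so both indicators equal one. The definition of $\cK$ commutes with rigid motions, and dilating $x,y,\Omega$ by $\rho$ multiplies $\cK$ by $\rho^{-d-2s}$.

The signed distance to the boundary of a bounded $C^{1,1}$ domain is $C^{1,1}$ in a neighborhood of the boundary \cite{DZ94}. We take it positive in $\Omega$ and denote its gradient, a unit vector, by $\nu$. Hence there is $r_0\in(0,1)$ such that $\delta$ is $C^{1,1}$ in $\{0<\delta<r_0\}$ and
\begin{equation}\label{eq:flat}
\big|\delta(x+y)-(\delta(x)+\nu(x)\cdot y)_+\big|\le C_\Omega|y|^2\qquad\text{for }x\in\overline\Omega,\ \delta(x)<r_0,\ y\in\R^d .
\end{equation}
For small $y$ this is Taylor's formula for the signed distance, followed by taking positive parts. For the other $y$ it holds because the left-hand side is at most $2|y|$.

\subsection{Weak solution concept}
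The space $H^s(\Omega)$ has the norm given by
\[
\|v\|_{L^2(\Omega)}^2+[v]^2_{H^s(\Omega)},\qquad [v]^2_{H^s(\Omega)}=\int_\Omega\int_\Omega\frac{(v(x)-v(y))^2}{|x-y|^{d+2s}}\dd y\dd x,
\]
and $H^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$. By \eqref{eq:K}, the form $\cE$ is continuous on $H^s(\Omega)$.

A \emph{test function} in an open set $U\subset\Omega$ is a Lipschitz function with compact support in $U$. Such functions belong to $H^s_0(\Omega)$. For $v\in H^s(\Omega)$ and $g\in L^1_{\rm loc}(U)$, we say that $\cL v\ge g$ \emph{weakly in $U$} if $\cE(v,\chi)\ge\int g\chi$ for all test functions $\chi\ge0$ in $U$. Weak equations are defined in the same way. A weak solution of \eqref{eq:Dirichlet} is a function $u\in H^s_0(\Omega)$ with $\cL u=f$ weakly in $\Omega$.

The following maximum principle allows $\cL v$ to be negative at points that interact with the set where $v$ is positive.

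\begin{Lemma}\label{Lem:max}
Let $V\subset\R^d$ be open, and let $v\in H^s_0(\Omega)$ be nonnegative outside a compact subset of $V$. Suppose that $\cL v\ge g$ weakly in $\Omega\cap V$, where $g$ is bounded and
\begin{equation}\label{eq:max}
g(x)+\int_\Omega v_+(y)\,\cK(x,y)\dd y>0\qquad\text{for a.e. }x\in\Omega\cap V .
\end{equation}
Then $v\ge0$ a.e.\ in $\Omega$.
\end{Lemma}

\begin{proof}
Let $v_n\in C_c^\infty(\Omega)$ converge to $v$ in $H^s(\Omega)$, and let $0\le\chi\in C_c^\infty(V)$ equal one on the compact set. The test functions $\chi\,(v_n)_-$ are bounded in $H^s(\Omega)$ and converge to $v_-$ in $L^2(\Omega)$, hence weakly in $H^s(\Omega)$. So we may test with $v_-$. Since
\[
(v(x)-v(y))(v_-(x)-v_-(y))\le -v_-(x)v_+(y)-v_+(x)v_-(y),
\]
we obtain
\[
\int g\,v_-\le\cE(v,v_-)\le-\int_\Omega v_-(x)\int_\Omega v_+(y)\,\cK(x,y)\dd y\dd x .
\]
By \eqref{eq:max}, this forces $v_-=0$ a.e.
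\end{proof}

\subsection{Interior regularity}
We normalize $(-\Delta)^s$ to have the kernel $|x-y|^{-d-2s}$. Since $2s>1$, the following is contained in \cite[Theorem 1.1(a)]{RS16}: if $v\in L^\infty(\R^d)$, $g\in L^\infty(B_1)$ and $(-\Delta)^sv=g$ in $B_1$ in the sense of distributions, then $v\in C^1(B_{1/2})$ and
\begin{equation}\label{eq:fracLap}
\|v\|_{C^1(B_{1/2})}\le C\big(\|v\|_{L^\infty(\R^d)}+\|g\|_{L^\infty(B_1)}\big).
\end{equation}

\begin{Lemma}\label{Lem:interior}
Let $x_0\in\Omega$, $\rho=\delta(x_0)$ and $0<p\le1$. Let $v\in H^s(\Omega)$ satisfy $\cL v=g$ weakly in $B_{\rho/2}(x_0)$, with
\[
|g|\le\rho^{p-2s},\qquad |v(y)|\le(\rho+|y-x_0|)^p\quad\text{for a.e. }y\in\Omega .
\]
Then $v$ is $C^1$ near $x_0$, and $|\nabla v(x_0)|\le C\rho^{p-1}$.
\end{Lemma}

\begin{proof}
By scaling we may take $x_0=0$ and $\rho=1$. Put $B=B_{\sigma/8}$. By \eqref{eq:K}, the kernels of $\cL$ and $(-\Delta)^s$ agree on $B\times B$. Hence, in the sense of distributions in $B_{\sigma/16}$,
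\[
(-\Delta)^s(v\ind_B)(x)=g(x)+\int_{\R^d\setminus B}\frac{v(x)}{|x-y|^{d+2s}}\dd y-\int_{\Omega\setminus B}(v(x)-v(y))\,\cK(x,y)\dd y .
\]
The right-hand side is bounded by $C$, because $|x-y|\ge\sigma/16$, $|v(y)|\le1+|y|$ and $2s>1$. Now apply \eqref{eq:fracLap}, rescaled to $B_{\sigma/16}$.
\end{proof}

\subsection{Calculations in the half-space}
Let $0<\rho=\delta(x)<r_0$ and $D(y)=\delta(x+\rho y)/\rho$. A change of variables gives $\cL\delta^p(x)=\rho^{p-2s}I_p(D)$, where
\begin{equation}\label{eq:I}
I_p(D)=\frac12\pv\int_{\R^d}\frac{1-D(y)^p}{|y|^{d+2s}}\big(\ind_{\{|y|<\sigma\}}+\ind_{\{|y|<\sigma D(y)\}}\big)\dd y .
\end{equation}
For the half-space $\{x_d>0\}$, the function $D$ is $\ell(y)=(1+y_d)_+$.

\begin{Lemma}\label{Lem:half}
We have $I_\beta(\ell)=0$, and $I_p(\ell)<0$ for $\beta<p\le1$.
\end{Lemma}

\begin{proof}
The integral converges at infinity since $p<2s$. In the term with the second indicator, substitute $y=-z/t$ with $t=1+z_d$. This map is an involution of $\{z_d>-1\}$ with $1+y_d=1/t$ and $\mathrm{d}y=t^{-d-1}\dd z$. It turns the condition $|y|<\sigma\ell(y)$ into $|z|<\sigma$, and
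\[
\frac{1-\ell(y)^p}{|y|^{d+2s}}\dd y=-t^{\beta-p}\,\frac{1-t^p}{|z|^{d+2s}}\dd z .
\]
The excised ball $\{|y|<\varrho\}$ becomes $\{|z|<\varrho t\}$. This set differs from $B_\varrho$ within a shell of volume $O(\varrho^{d+1})$, on which the integrand is $O(\varrho^{1-d-2s})$. Since $s<1$, the principal value is unaffected. Adding the term with the first indicator, we find
\[
I_p(\ell)=\frac12\int_{B_\sigma}\frac{(1-t^p)(1-t^{\beta-p})}{|z|^{d+2s}}\dd z .
\]
The numerator vanishes if $p=\beta$, and is negative if $p>\beta$ and $t\neq1$.
\end{proof}

\section{Barriers}\label{sec:barriers}

In this section we construct a supersolution on the whole domain.

\begin{Proposition}\label{Prop:super}
There is $\varphi\in H^s_0(\Omega)$ such that $0\le\varphi\le C_\Omega\delta^\beta$ and $\cL\varphi\ge2$ weakly in $\Omega$.
\end{Proposition}

The proof has two ingredients, both of which are used again in Section \ref{sec:osc}. The first concerns powers of the distance. From now on we fix
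\[
\epsilon=\min\{\beta/7,\,1-\beta\},\qquad a=-\tfrac13 I_{\beta+\epsilon}(\ell).
\]
Both numbers are universal, and $a>0$ by Lemma \ref{Lem:half}.

\begin{Lemma}\label{Lem:powers}
After decreasing $r_0=r_0(\Omega,d,s,\sigma)$, we have
\begin{equation}\label{eq:powers}
|\cL\delta^\beta|\le\delta^{2\epsilon-1}\quad\text{and}\quad \cL\delta^{\beta+\epsilon}\le-2a\,\delta^{\epsilon-1}\qquad\text{in }\{0<\delta<r_0\}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $p\in\{\beta,\beta+\epsilon\}$, let $\rho=\delta(x)$ be small, and rotate so that $\nu(x)=e_d$. The functions $D$ and $\ell$ are $1$-Lipschitz and equal $1$ at the origin. By \eqref{eq:flat}, $|D(y)-\ell(y)|\le C_\Omega\rho|y|^2$. Since $2\epsilon<\beta/3$, it suffices by Lemma \ref{Lem:half} to show that
\[
|I_p(D)-I_p(\ell)|\le C_\Omega\rho^{\beta/3}.
\]
We split the integral \eqref{eq:I} into three regions.

For $|y|<\sigma/2$, we have $D,\ell>1/2$. All indicators equal one and $|D^p-\ell^p|\le C_\Omega\rho|y|^2$. This region contributes at most $C_\Omega\rho$.

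For $|y|>\rho^{-1/3}$, we use $|1-D^p|\le|y|$ and $|1-\ell^p|\le|y|$. This region contributes at most $C\rho^{\beta/3}$.

In the remaining annulus, $|D^p-\ell^p|\le|D-\ell|^p\le C_\Omega\rho^{\beta/3}$, so replacing $D^p$ by $\ell^p$ costs at most $C_\Omega\rho^{\beta/3}$. It remains to change the second indicator. Write $y=\theta/\tau$ with $|\theta|=1$ and $\rho^{1/3}\le\tau\le2/\sigma$. If the indicators for $D$ and $\ell$ differ at $y$, then $\big||y|-\sigma\ell(y)\big|\le C_\Omega\rho|y|^2$. Dividing by $|y|$ gives
\[
|1-\sigma(\tau+\theta_d)_+|\le C_\Omega\rho^{2/3}.
\]
For small $\rho$ and each $\theta$, this confines $\tau$ to an interval of length $C_\Omega\rho^{2/3}$. Moreover, $|y|^{-d-2s}\dd y=\tau^\beta\dd\tau\dd\theta$ and $|1-\ell^p|\le\rho^{-1/3}$. So changing the indicator costs at most $C_\Omega\rho^{1/3}$.
\end{proof}

The second ingredient is the inequality $e^t\ge1+t+\frac12t_+^2$. We apply it with $t=\lambda(\phi(y)-\phi(x))$, $\lambda>0$, and integrate. Whenever the principal values exist in $[-\infty,\infty)$, this gives
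\begin{equation}\label{eq:exp}
\cL e^{\lambda\phi}\le\lambda e^{\lambda\phi}\Big(\cL\phi-\frac\lambda2\,\Gamma\Big),\qquad \Gamma(x)=\int_\Omega(\phi(y)-\phi(x))_+^2\,\cK(x,y)\dd y .
\end{equation}
The same holds with any nonnegative kernel in place of $\cK$, symmetric or not.

\begin{proof}[Proof of Proposition \ref{Prop:super}]
Let $\phi=G(\delta)$, where $G(t)=b\,t^{\beta+\epsilon}-t^\beta$ and $b=\frac\beta2(\diam\Omega)^{-\epsilon}$. Then $G'\le-c_\Omega$ on $(0,\diam\Omega]$ and $-\delta^\beta\le\phi\le0$. By Lemma \ref{Lem:powers}, there is $\eta>0$ such that
\[
\cL\phi\le-2ab\,\delta^{\epsilon-1}+\delta^{2\epsilon-1}\le-1\qquad\text{in }\{0<\delta<\eta\}.
\]

For $x\in\Omega$ with a nearest boundary point $z$, we have
\[
\delta(x+y)+\delta(x-y)\le|x+y-z|+|x-y-z|\le2\delta(x)+|y|^2/\delta(x).
\]
Thus $\delta$ is locally semiconcave in $\Omega$, and so is every smooth increasing function of $\delta$. In particular, Lemma \ref{Lem:weak} applies to $-\phi$ and shows that $\cL\phi\le C_\Omega$ in $\{\delta\ge\eta\}$.

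Next, $\Gamma\ge c_\Omega$ in $\{\delta\ge\eta\}$. To see this, move from $x$ towards $z$ by the distance $\sigma\eta/4$, and take the ball of radius $\sigma\eta/8$ about the point reached. Every $y$ in this ball satisfies $|x-y|<\frac\sigma2\delta(x)$ and $\delta(y)\le\delta(x)-\sigma\eta/8$. Hence $\cK(x,y)\ge c_\Omega$ and $\phi(y)-\phi(x)\ge c_\Omega$.

For large $\lambda$, \eqref{eq:exp} now gives $\cL e^{\lambda\phi}\le-\lambda e^{\lambda\phi}\le-c_\Omega$ in all of $\Omega$. So $\varphi=M(1-e^{\lambda\phi})$ satisfies $\cL\varphi\ge2$ pointwise if $M$ is large. This function is nonnegative, is a smooth increasing function of $\delta$, and satisfies $\varphi+\delta|\nabla\varphi|\le C_\Omega\delta^\beta$. By Lemmas \ref{Lem:class} and \ref{Lem:weak}, it lies in $H^s_0(\Omega)$ and the inequality holds weakly.
\end{proof}

\section{H\"older regularity up to the boundary}\label{sec:holder}

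From here on, $u$ is a weak solution of \eqref{eq:Dirichlet}. By linearity we assume $\|f\|_{L^\infty(\Omega)}\le1$.

\begin{proof}[Proof of Theorem \ref{Thm:1}]
We have $\cL(\varphi\pm u)\ge1$ weakly in $\Omega$. Lemma \ref{Lem:max} with $V=\R^d$ gives $|u|\le\varphi\le C_\Omega\delta^\beta$. Since $\delta(y)\le\delta(x_0)+|y-x_0|$ and $|f|\le C_\Omega\delta(x_0)^{-1}$, Lemma \ref{Lem:interior} applies to $u/C_\Omega$ with $p=\beta$ at every $x_0\in\Omega$. Hence $u\in C^1(\Omega)$ and
\begin{equation}\label{eq:u}
|u|+\delta|\nabla u|\le C_\Omega\delta^\beta\qquad\text{in }\Omega .
\end{equation}
The theorem follows from Lemma \ref{Lem:class}.
\end{proof}

\section{Oscillation decay}\label{sec:osc}

By \eqref{eq:u}, the quotient $w=u/\delta^\beta$ is locally Lipschitz in $\Omega$ and $|w|\le C_\Omega$. We now estimate its oscillation at the boundary.

\begin{Proposition}\label{Prop:osc}
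There is a universal $\alpha\in(0,\epsilon]$ such that
\[
\osc_{\Omega\cap B_r(z)}w\le C_\Omega r^\alpha\qquad\text{for all }z\in\partial\Omega\text{ and }r>0 .
\]
\end{Proposition}

We choose coordinates with $z=0$ and $\nu(0)=e_d$, and write $\Omega_r=\Omega\cap B_r$. ``Small $r$'' means that $r$ is below a threshold depending on $\Omega,d,s,\sigma$, but not on $z$.

Quotients by $\delta^\beta$ are governed by the Doob transform
\[
\cA\phi(x)=\pv\int_\Omega(\phi(x)-\phi(y))\,\cJ(x,y)\dd y,\qquad \cJ(x,y)=\delta(x)\,\delta(y)^\beta\,\cK(x,y),
\]
where the factor $\delta(x)$ makes $\cA$ scale invariant. Directly from the definitions,
\begin{equation}\label{eq:product}
\delta\,\cL(\delta^\beta\phi)=\cA\phi+\phi\,\delta\,\cL\delta^\beta ,
\end{equation}
and by \eqref{eq:K},
\begin{equation}\label{eq:J}
\cJ(x,y)\ge\delta(x)^{-d}\qquad\text{if }|x-y|<\tfrac\sigma2\delta(x).
\end{equation}

\subsection{A barrier for the quotient}

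\begin{Lemma}\label{Lem:sub}
Let $R=81$. There is a universal $C_0\ge1$ with the following property. For every small $r$ there are a ball $B^*\Subset\Omega_{2r}$ and a function $\psi\in C(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega_{2Rr})$ with $\delta^\beta\psi\in H^s_0(\Omega)$, such that
\begin{enumerate}
\item[(i)] $\psi\ge1$ in $\Omega_r$, \ $|\psi|\le C_0$ in $\Omega_{2Rr}$, \ and $\psi(x)\le-|x/r|^{1/4}$ in $\Omega\setminus B_{Rr}$;
\item[(ii)] $\cA\psi\le-(\delta/r)^\epsilon+C_0\ind_{B^*}$ in $\Omega_{2Rr}$;
\item[(iii)] $\cJ(x,y)\ge(C_0|B^*|)^{-1}$ for $x,y\in B^*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $2Rr<r_0$, and define
\[
t=\delta/r,\qquad \zeta(x)=(1+|x/r|^2)^{1/4},\qquad \phi=t^\epsilon+3-\zeta .
\]
Clearly $\phi\ge1$ in $\Omega_r$ and $|\phi|\le C$ in $\Omega_{2Rr}$. If $q=|x/r|^{1/4}\ge3$, then $\phi(x)\le q+3-q^2\le-q$, because $\delta(x)\le|x|$ and $\epsilon<1/4$. So $\phi$ satisfies (i). In Steps 1 and 2, $x$ is a point of $\Omega_{2Rr}$, so that $t<2R$.

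\emph{Step 1: $\phi$ is a strict subsolution near $\partial\Omega$.}
By \eqref{eq:product} and \eqref{eq:powers}, for small $r$,
\[
\cA\delta^\epsilon\le-2a\,\delta^\epsilon+\delta^{3\epsilon}\le-a\,\delta^\epsilon .
\]
To estimate $\cA\zeta(x)$, put $\rho=\delta(x)$. For $|x-y|\ge\sigma\rho/2$ we have $\delta(y)\le C|x-y|$, and hence $\cJ(x,y)\le C\rho|x-y|^{-d-1}$. Since $|\zeta(x)-\zeta(y)|\le(|x-y|/r)^{1/2}$, these $y$ contribute at most $Ct^{1/2}$ in absolute value. For $|x-y|<\sigma\rho/2$, the bounds $|\nabla\zeta|\le C/r$ and $|D^2\zeta|\le C/r^2$ give
\[
\big|(\zeta(x)-\zeta(y))\,\delta(y)^\beta-\rho^\beta\,\nabla\zeta(x)\cdot(x-y)\big|\le C\rho^{\beta-1}r^{-1}|x-y|^2 .
\]
The linear term has principal value zero by \eqref{eq:K}, so these $y$ contribute at most $Ct\le Ct^{1/2}$. Altogether $\cA\phi\le-at^\epsilon+Ct^{1/2}$. As $\epsilon<1/2$, there is a universal $\eta>0$ such that
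\begin{equation}\label{eq:step1}
\cA\phi\le-\tfrac a2\,t^\epsilon\quad\text{where }t\le\eta,\qquad\qquad \cA\phi\le Ct^\epsilon\quad\text{in all of }\Omega_{2Rr}.
\end{equation}

\emph{Step 2: the ball $B^*$.}
By \eqref{eq:flat}, $|t(r\xi)-(\xi_d)_+|\le C_\Omega r|\xi|^2$. So, as $r\to0$, the function $\phi(r\xi)$ converges to
\[
\phi_0(\xi)=(\xi_d)_+^\epsilon+3-(1+|\xi|^2)^{1/4},
\]
uniformly for bounded $\xi$ and uniformly in $z$. At a critical point of $\phi_0$ in $\{\xi_d>0\}$,
\[
\xi_1=\dots=\xi_{d-1}=0,\qquad \xi_d^{1/2-\epsilon}(1+\xi_d^{-2})^{-3/4}=2\epsilon .
\]
The left-hand side of the last equation increases strictly from $0$ and exceeds $2\epsilon$ at $\xi_d=1$. Thus there is exactly one critical point $t_0e_d$, where $t_0\in(0,1)$ is universal.

Set $\kappa=\sigma t_0/8$ and $B^*=B_{\kappa r}(t_0re_d)$. For small $r$ we have $t_0r/2\le\delta\le2r$ on $B^*$. Any $x,y\in B^*$ then satisfy $|x-y|<2\kappa r\le\frac\sigma2\delta(x)$, and (iii) follows from \eqref{eq:J}.

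We claim that, for small $r$,
\begin{equation}\label{eq:step2}
\Gamma(x):=\int_\Omega(\phi(y)-\phi(x))_+^2\,\cJ(x,y)\dd y\ge c\qquad\text{if }t(x)>\eta\text{ and }x\notin B^* .
\end{equation}
For such $x$, the point $\xi=x/r$ lies in the compact set
\[
S=\{|\xi|\le2R,\ \xi_d\ge\eta/2,\ |\xi-t_0e_d|\ge\kappa\}.
\]
By \eqref{eq:J} and the uniform convergence,
\[
\Gamma(x)\ge(2R)^{-d}\int_{B_{\sigma\eta/2}}(\phi_0(\xi+y)-\phi_0(\xi))_+^2\dd y-o(1)\qquad\text{as }r\to0,
\]
uniformly in $x$ and $z$. The integral is continuous in $\xi$, and it is positive on $S$ because $\nabla\phi_0\ne0$ there. Its minimum over $S$ is a positive universal constant, which proves \eqref{eq:step2}.

\emph{Step 3: exponentiation.}
By \eqref{eq:step1} and \eqref{eq:step2}, there is a universal $\lambda>0$ such that
\[
\cA\phi-\tfrac\lambda2\,\Gamma\le-\tfrac a2\,t^\epsilon+C\ind_{B^*}\qquad\text{in }\Omega_{2Rr}.
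\]
Since $|\phi|\le C$ there, inequality \eqref{eq:exp} for the kernel $\cJ$ yields $\cA e^{\lambda\phi}\le-ct^\epsilon+C\ind_{B^*}$. Recall also that $\cA\phi\le Ct^\epsilon$. Therefore
\[
\psi=\phi+M(e^{\lambda\phi}-1)
\]
satisfies (ii) for a large universal $M$. The added term has the sign of $\phi$, so $\psi$ inherits (i). Finally, $\psi$ is a smooth function of $\delta^\epsilon$ and $x$. It is thus $C^{1,1}_{\rm loc}$ in $\Omega_{2Rr}$, and $|\psi|+\delta|\nabla\psi|$ is bounded in $\Omega$. Lemma \ref{Lem:class} gives $\delta^\beta\psi\in H^s_0(\Omega)$.
\end{proof}

\subsection{Proof of the oscillation estimate}

\begin{proof}[Proof of Proposition \ref{Prop:osc}]
Set
\[
\tau=\frac1{8C_0^2},\qquad \alpha=\min\{\tau/8,\epsilon\},\qquad \omega(r)=\osc_{\Omega_r}w .
\]
It suffices to show that $\omega(r)\le Nr^\alpha$ for all $r\in\{2^k:k\in\mathbb Z\}$, with a large $N=N(\Omega,d,s,\sigma)\ge1$. Suppose this fails. Since $\omega\le C_\Omega$, there is a \emph{largest} dyadic $r$ with $\omega(r)>Nr^\alpha$, and $r^\alpha\le C_\Omega/N$. By the choice of $N$ we may therefore assume that $r$ is small. In particular $r<1$ and $\omega(r)\ge r^\epsilon$.

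Take $\psi$ and $B^*$ from Lemma \ref{Lem:sub}, and put
\[
m=\inf_{\Omega_r}w,\qquad W=\frac{w-m}{\omega(r)},\qquad\text{so that}\quad\inf_{\Omega_r}W=0,\quad\sup_{\Omega_r}W=1 .
\]
Replacing $(u,f)$ by $(-u,-f)$ turns $W$ into $1-W$. So we may assume that $W\ge1/2$ on at least half of $B^*$ in measure. We will apply Lemma \ref{Lem:max} with $V=B_{2Rr}$ to
\[
v=\delta^\beta(W-\tau\psi)=\frac{u-m\delta^\beta}{\omega(r)}-\tau\delta^\beta\psi ,
\]
which lies in $H^s_0(\Omega)$ by Lemmas \ref{Lem:sub} and \ref{Lem:class}.

\emph{Step 1: $v\ge0$ outside $B_{Rr}$.}
Let $x\in\Omega\setminus B_{Rr}$, and let $r'$ be dyadic with $|x|<r'\le2|x|$. By the maximality of $r$, we have $\omega(r')\le N(r')^\alpha\le\omega(r)\,|2x/r|^\alpha$. Using $q^{4\alpha}\le1+4\alpha q$ with $q=|2x/r|^{1/4}$, and then (i), we get
\[
W(x)\ge1-\frac{\omega(r')}{\omega(r)}\ge1-|2x/r|^\alpha\ge-8\alpha|x/r|^{1/4}\ge\tau\psi(x).
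\]

\emph{Step 2: a lower bound for $\cL v$.}
By \eqref{eq:product} and Lemma \ref{Lem:weak}, weakly in $\Omega_{2Rr}$,
\[
\cL v=\frac{f-m\,\cL\delta^\beta}{\omega(r)}-\tau\psi\,\cL\delta^\beta-\frac\tau\delta\,\cA\psi .
\]
By \eqref{eq:powers}, (i) and $\omega(r)\ge r^\epsilon$, the first two terms together are at most $C_\Omega r^{-\epsilon}\delta^{2\epsilon-1}$ in absolute value. Since $\delta<2Rr$ and $r$ is small, (ii) gives
\[
\cL v\ge(\tau-C_\Omega\delta^\epsilon)\,r^{-\epsilon}\delta^{\epsilon-1}-\frac{\tau C_0}\delta\ind_{B^*}\ge\frac\tau2-\frac{\tau C_0}\delta\ind_{B^*}=:g .
\]
The function $g$ is bounded, and it is positive outside $B^*$.

\emph{Step 3: condition \eqref{eq:max} in $B^*$.}
On at least half of $B^*$ we have $W-\tau\psi\ge\frac12-\tau C_0\ge\frac14$. Hence, by (iii), for $x\in B^*$,
\[
\delta(x)\int_\Omega v_+(y)\,\cK(x,y)\dd y=\int_\Omega(W-\tau\psi)_+(y)\,\cJ(x,y)\dd y\ge\frac1{8C_0}=\tau C_0 .
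\]
So \eqref{eq:max} holds in all of $\Omega_{2Rr}$.

Lemma \ref{Lem:max} now gives $v\ge0$ in $\Omega$. By (i), $W\ge\tau\psi\ge\tau$ in $\Omega_r$, which contradicts $\inf_{\Omega_r}W=0$.
\end{proof}

\section{Higher boundary regularity}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Proposition \ref{Prop:osc}, applied at a boundary point nearest to $x$, gives
\begin{equation}\label{eq:w}
|w(x)-w(y)|\le C_\Omega(\delta(x)+|x-y|)^\alpha\qquad\text{for all }x,y\in\Omega .
\end{equation}
This is the required H\"older estimate when $|x-y|\ge\delta(x)/2$. For the remaining pairs it suffices to show that
\begin{equation}\label{eq:gradw}
|\nabla w|\le C_\Omega\delta^{\alpha-1}\qquad\text{a.e. in }\Omega ,
\end{equation}
since then $|w(x)-w(y)|\le C_\Omega\delta(x)^{\alpha-1}|x-y|\le C_\Omega|x-y|^\alpha$.

Where $\delta\ge r_0/2$, \eqref{eq:gradw} follows from \eqref{eq:u}. Fix $x$ with $\rho=\delta(x)<r_0/2$, and let
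\[
v=u-w(x)\,\delta^\beta=\delta^\beta\,(w-w(x)).
\]
By \eqref{eq:w}, $|v(y)|\le C_\Omega(\rho+|x-y|)^{\beta+\alpha}$ in $\Omega$. By Lemma \ref{Lem:weak}, $\cL v=f-w(x)\,\cL\delta^\beta$ weakly in $B_{\rho/2}(x)$, and by \eqref{eq:powers} this is bounded by $C_\Omega\rho^{\alpha-1}$. Lemma \ref{Lem:interior} with $p=\beta+\alpha\le1$ gives
\[
\rho^\beta|\nabla w(x)|=|\nabla v(x)|\le C_\Omega\rho^{\beta+\alpha-1},
\]
which is \eqref{eq:gradw}. Since also $|w|\le C_\Omega$, the function $w$ extends to $\overline\Omega$ with $\|w\|_{C^\alpha(\overline\Omega)}\le C_\Omega$.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

\begin{Lemma}\label{Lem:class}
Let $v$ be locally Lipschitz in $\Omega$, with $|v|+\delta|\nabla v|\le M\delta^\beta$ a.e. Then $v\in H^s_0(\Omega)$ and $\|v\|_{C^\beta(\overline\Omega)}\le C_\Omega M$.
\end{Lemma}

\begin{proof}
Let $x,y\in\Omega$ with $\delta(y)\le\delta(x)$. We use the bound on $\nabla v$ if $|x-y|<\delta(x)/2$, and the bound on $v$ otherwise. This gives
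\[
|v(x)-v(y)|\le4M\delta(x)^\beta\min\{1,|x-y|/\delta(x)\}\le4M|x-y|^\beta ,
\]
and the H\"older estimate follows. Integrating the square of the first inequality, we get
\[
[v]_{H^s(\Omega)}^2\le CM^2\int_\Omega\delta^{2\beta-2s}\dd x<\infty,
\]
because $2\beta-2s=2s-2>-1$. Finally, the functions $(v-\frac1n)_+-(v+\frac1n)_-$ are test functions in $\Omega$, are bounded in $H^s(\Omega)$, and converge uniformly to $v$. As $H^s_0(\Omega)$ is weakly closed, it contains $v$.
\end{proof}

We call $v$ \emph{locally semiconcave} in an open set $U$ if for every compact $S\subset U$ there are $M,\varrho_0>0$ such that $v(x+y)+v(x-y)-2v(x)\le M|y|^2$ for $x\in S$ and $|y|<\varrho_0$.

\begin{Lemma}\label{Lem:weak}
Let $v\in H^s(\Omega)\cap C(\overline\Omega)$ be locally semiconcave in an open set $U\subset\Omega$. Then the principal value $\cL v(x)\in(-\infty,\infty]$ exists in $U$ and is locally bounded below, and
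\[
\cE(v,\chi)\ge\int\chi\,\cL v\qquad\text{for all test functions }\chi\ge0\text{ in }U .
\]
If $v\in C^{1,1}_{\rm loc}(U)$, then $\cL v$ is locally bounded in $U$ and equality holds.
\end{Lemma}

\begin{proof}
Define $\cE_\varrho$ and $\cL_\varrho$ with the kernel $\cK(x,y)\ind_{\{|x-y|>\varrho\}}$. By symmetry, $\cE_\varrho(v,\chi)=\int\chi\,\cL_\varrho v$, and the left-hand side tends to $\cE(v,\chi)$ as $\varrho\to0$. Let $S\subset U$ be compact and let $\varrho_0$ be small. By \eqref{eq:K}, for $x\in S$ and $\varrho<\varrho_0$,
\[
\cL_\varrho v(x)=\cL_{\varrho_0}v(x)+\frac12\int_{\varrho<|y|<\varrho_0}\frac{2v(x)-v(x+y)-v(x-y)}{|y|^{d+2s}}\dd y .
\]
The first term is bounded, and the integrand is bounded below by the integrable function $-M|y|^{2-d-2s}$. So $\cL_\varrho v$ converges pointwise and is bounded below on $S$, uniformly in $\varrho$. Fatou's lemma gives the inequality. For the last statement, apply this to $v$ and to $-v$.
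\end{proof}

\end{document}
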